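\documentclass[11pt,oneside,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=1.9em,itemsep=3pt,topsep=2pt}

\begin{document}
\raggedbottom

\title[Odd Cycles in Complete Tripartite Graphs]{Fair Detachments and Odd Cycles in Complete Tripartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study decompositions of the complete tripartite graph $K_{r,s,t}$, where
$r\le s\le t$, into cycles of a fixed odd length $m$.
Such a decomposition requires that $r,s,t$ have the same parity, that $m$
divides $rs+rt+st$, and that $(r+s)t\le(m-1)rs$.

For $m=5$ we prove that these conditions are sufficient, as conjectured by
Mahmoodian and Mirzakhani in 1995.
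For every odd $m\ge7$ we prove that they are sufficient once $r$ is large, with
no further restriction on $s$ and $t$.
The proofs reduce the problem to a system of paths whose ends are suitably
placed with respect to a bisection of two parts.
A fair detachment of the third part closes all the paths into cycles at once.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $r\le s\le t$ and an odd integer $m\ge5$.
Let $G=K_{r,s,t}$ be the complete tripartite graph with parts $A,B,C$ of sizes
$r,s,t$, and put $N=(rs+rt+st)/m$.
An \emph{$m$-cycle decomposition} of $G$ is a partition of its edges into cycles
of length $m$.

Such a decomposition has $N$ cycles and forces all degrees to be even.
An odd cycle has an edge between every two parts, so $N\le rs$. Hence
\[
 r\equiv s\equiv t\pmod2,\qquad m\mid rs+rt+st,\qquad (r+s)t\le(m-1)rs.
\]
A triple $(r,s,t)$ with these properties is \emph{admissible} for $m$.

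\begin{theorem}[Mahmoodian--Mirzakhani conjecture]\label{thm:five}
The graph $K_{r,s,t}$ has a $5$-cycle decomposition if and only if $(r,s,t)$ is
admissible for $m=5$.
\end{theorem}

For longer cycles, the same criterion holds when the smallest part is large.

\begin{theorem}[All odd lengths]\label{thm:odd}
For every odd $m\ge7$ there is an $r_0$ such that, whenever $r_0\le r\le s\le t$,
the graph $K_{r,s,t}$ has an $m$-cycle decomposition if and only if $(r,s,t)$ is
admissible for $m$.
\end{theorem}

Both theorems are deduced from Theorem~\ref{thm:criterion}.
Both include the extremal triples with $N=rs$, for which every cycle must have
exactly one edge between $A$ and $B$.
Some lower bound on $r$ is needed in Theorem~\ref{thm:odd}, since $(3,3,3)$ is
admissible for $m=27$.
We do not estimate $r_0$, and we do not settle the cases with $m\ge7$ and $r<r_0$.

Our approach comes from Bahmanian's work on embedding hypergraph
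factorizations~\cite{Bahmanian}.
There a class of interchangeable vertices is amalgamated, the desired object is
recorded by integer counts of edge types, and a fair detachment realizes every
solution of the count system.
Amalgamating and detaching again also balances a given solution.
We use both ideas, but the detachment lemma used there does not apply to short
cycles, because the two edges of a cycle at an amalgamated vertex must be sent
to the same vertex.
Keeping them together is an edge-coloring problem, which may have no solution.
We arrange in advance that the multigraph to be colored is bipartite.

Sotteau determined when a complete bipartite graph decomposes into cycles of a
given length~\cite{Sotteau}, and Horsley obtained decompositions of complete
multipartite graphs into short even cycles~\cite{Horsley}.
Cavenagh settled all cycle lengths for $K_{r,r,r}$~\cite{Cavenagh98}.
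For unequal parts and odd lengths, work has concentrated on $m=5$.
Mahmoodian and Mirzakhani found the necessary conditions and conjectured their
sufficiency~\cite{MM}.
The conjecture holds when two parts have the same size, by~\cite{MM} and work of
Cavenagh and Billington~\cite{CB}, and when all parts have even size, by a
theorem of Cavenagh~\cite{Cavenagh02}.
We quote these two cases.
For distinct odd sizes, Billington and Cavenagh treated large parts of similar
size~\cite{BC}, and further cases appear in~\cite{AMM,AIMS}.
To our knowledge, the case of distinct odd sizes has remained open in general,
and no criterion for arbitrary large parts was known for any odd $m\ge7$.

Section~\ref{sec:prelim} collects the detachment tools.
Section~\ref{sec:systems} introduces path systems and shows how to extend and
close them.
Section~\ref{sec:five} solves and realizes the count system for $m=5$, and
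Section~\ref{sec:large} treats $m\ge7$.
Appendix~\ref{app:small} excludes the small orders.

\section{Preliminaries and fair detachment}\label{sec:prelim}

A \emph{$k$-path} is a path with $k$ edges.
For an integer $x$ and a real number $y$, the notation $x\approx y$ means
$x\in\{\lfloor y\rfloor,\lceil y\rceil\}$.
If $f$ is a function on vertices, then $f(D)$ is its sum over the set $D$.

Suppose that an independent set $Z$ is completely joined to a set $W$, and that
the edges between them are partitioned into paths $uzv$ with $z\in Z$.
Amalgamating $Z$ leaves only the multigraph formed by the pairs $uv$.
The first lemma reverses this operation.
It is the form of K\"onig's theorem that underlies Hilton's outline Latin
squares~\cite{Hilton}.

\begin{lemma}[Detachment]\label{lem:detach}
Let $H$ be a $p$-regular bipartite multigraph on $W$, and let $Z$ be a set of $p$
further vertices.
Each edge $uv$ of $H$ can be replaced by a path $uzv$ with $z\in Z$ so that every
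edge between $Z$ and $W$ is used exactly once.
\end{lemma}

\begin{proof}
By K\"onig's theorem, $H$ is a union of $p$ perfect matchings.
Use one vertex of $Z$ for each matching.
\end{proof}

We shall often choose one end of every edge in a loopless multigraph.
For such a \emph{choice}, let $d(v)$ be the number of edges whose chosen end
is $v$.

\begin{lemma}\label{lem:choice}
The following hold in every loopless multigraph.
\begin{enumerate}
\item Give the two ends of each edge nonnegative weights with sum one, and let
$\omega(v)$ be the total weight at $v$. Some choice has $d(v)\approx\omega(v)$
for all $v$. In particular, some choice has $d(v)\ge\lfloor\deg(v)/2\rfloor$ for
all $v$.
\item Let $f\le g$ be integer-valued functions on the vertices. If one choice
has $d\ge f$ and another has $d\le g$, then some choice has $f\le d\le g$.
\end{enumerate}
\end{lemma}

Part~(i) is the integrality theorem for flows, and part~(ii) is due to Frank and
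Gy\'arf\'as~\cite{FG}.
The next lemma balances a decomposition that is already known to exist.
Its proof is a standard switching argument; compare~\cite{BHM,Bryant}.

\begin{lemma}[Balancing]\label{lem:balance}
Let a complete bipartite graph be decomposed into $1$-paths and $3$-paths, some
of which are marked. Let $\mu(v)$ count the marked paths that end at $v$, and let
$D$ be a subset of one part.
By replacing vertices of $D$ on the paths with vertices of $D$, we can obtain
another such decomposition in which $|\mu(v)-\mu(v')|\le2$ for $v,v'\in D$.
\end{lemma}

\begin{proof}
Suppose $\mu(v)\ge\mu(v')+3$ with $v,v'\in D$.
Form a graph $\Gamma$ whose nodes are the edges at $v$ or $v'$.
Link $wv$ with $wv'$ for every $w$ in the other part.
Also link two edges if they are consecutive on a path and meet at $v$ or at $v'$.
Every node has one link of the first kind and at most one of the second.
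The nodes without a link of the second kind correspond to the path ends at $v$
and $v'$, and each component of $\Gamma$ has at most two of them.
Hence some component contributes $\delta\in\{1,2\}$ to $\mu(v)-\mu(v')$.

Interchange $v$ and $v'$ in every edge of this component.
The links of the second kind ensure that every path becomes a walk of the same
length, and those of the first kind ensure that each edge is still used once.
A walk of length at most three without repeated edges in a simple bipartite
graph is a path.
The change transfers $\delta$ marked ends from $v$ to $v'$, so it decreases
$\sum_{x\in D}\mu(x)^2$. The process therefore terminates.
\end{proof}

This operation changes neither $\mu(D)$ nor the values of $\mu$ outside $D$.

\section{Path systems}\label{sec:systems}

From now on, $(r,s,t)$ is admissible.
Select one part $U$ of $G$, and let $W$ be the union of the other two.
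Then $|W|$ is even, say $|W|=2h$.
A \emph{bisection} is a partition of $W$ into two \emph{halves} of size $h$.

A \emph{path system} consists of a set $Z\subseteq U$ of $\tau$ \emph{unused}
vertices and a decomposition of $G-Z$ into $N$ paths, subject to two conditions.
\begin{enumerate}
\item Each path $P$ has both ends in $W$ and has length $m-2j(P)$ for an integer
$j(P)\ge1$, called its \emph{need}.
\item For $v\in W$, the number $e(v)$ of paths ending at $v$ is at most $\tau$.
\end{enumerate}
Since $G$ has $mN$ edges and even degrees,
\begin{equation}\label{eq:basic}
 \sum\nolimits_Pj(P)=\tau h,\qquad e(v)\equiv\tau\pmod2\quad\text{for }v\in W.
\end{equation}
We apply Lemma~\ref{lem:choice} to sets of paths by viewing each path as an edge
between its ends.

Fix a bisection $(X,Y)$.
A path is \emph{good} if it has odd need and ends in different halves, or even
need and ends in the same half. Otherwise it is \emph{bad}.
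A good path of need at most two is \emph{ready}.
The number of paths with ends in different halves has the parity of $e(X)$.
By \eqref{eq:basic}, so does the number of paths of odd need.
Thus the number of bad paths is even.

\subsection{Closing the paths}

A \emph{slot} is a token placed at a vertex of $W$.
It indicates that one more path is to visit this vertex.

\begin{lemma}\label{lem:slots}
Take $k\ge2mt$ paths of a path system and $k$ slots, with at most $t$ slots at
each vertex.
The paths can be matched with the slots so that no path contains the vertex of
its slot.
\end{lemma}

\begin{proof}
A path excludes at most $mt\le k/2$ slots.
A vertex has degree at most $2t$, so a slot is excluded by at most $2t\le k/2$
paths. Hall's theorem gives the matching.
\end{proof}

\begin{theorem}[Criterion from path systems]\label{thm:criterion}
Suppose every path of a path system is ready.
If $m\ge7$, suppose also that each half contains the ends of at least $2mt$
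paths of need two.
Then $G$ has an $m$-cycle decomposition.
\end{theorem}

\begin{proof}
Let $n_1$ count the paths of need one, and let $n_X$ and $n_Y$ count those of
need two with ends in $X$ and in $Y$.
Place $(\tau-e(v))/2$ slots at each $v\in W$.
We have $\tau h=n_1+2n_X+2n_Y$ and $e(Y)=n_1+2n_Y$, so $Y$ carries exactly $n_X$
slots. Similarly, $X$ carries $n_Y$ slots.

Match the paths of need two with the slots in the half opposite to their ends,
so that no path contains the vertex of its slot.
For $m=5$ these paths are single edges, and any matching will do.
For $m\ge7$, use Lemma~\ref{lem:slots}.

Define a multigraph $H$ on $W$.
A path of need one with ends $u,u'$ contributes the edge $uu'$.
A path of need two with ends $u,u'$ and a slot at $v$ contributes $uv$ and $vu'$.
Then $H$ is $\tau$-regular, and all its edges join $X$ to $Y$.
Apply Lemma~\ref{lem:detach} with the set $Z$ of unused vertices.
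The first kind of path is closed by $uzu'$, and the second by $uzvz'u'$.
Here $z\ne z'$, since the edge $zv$ is used only once.
Each path has become an $m$-cycle, and these cycles partition the edges of $G$.
\end{proof}

\subsection{Extending the paths}

The same detachment can lengthen paths without closing them.
The bisection used for this purpose need not be $(X,Y)$.

\begin{lemma}[Extension]\label{lem:extend}
Let $S$ be a set of $ph$ paths of need at least two in a path system, where $p$
is an integer. Choose an end of each so that
\begin{equation}\label{eq:room}
 p-\frac{\tau-e(v)}2\le d(v)\le p\quad\text{for }v\in W,
\end{equation}
and place $p-d(v)$ slots at $v$.
Partition the paths into classes $S_i$ and the slots into classes $T_i$ with
$|S_i|=|T_i|\ge2mt$.
Suppose that, in some bisection, the chosen ends of each $S_i$ lie in one half
and the slots of $T_i$ lie in the other.

Then there is a path system with $\tau-p$ unused vertices, obtained by adding
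two edges at the chosen end of each path in $S$.
The new ends of the paths in $S_i$ occupy the slots in $T_i$, one for each slot.
\end{lemma}

\begin{proof}
Match $S_i$ with $T_i$ by Lemma~\ref{lem:slots}, and join the chosen end of each
path to the vertex of its slot.
This gives a $p$-regular bipartite multigraph on $W$.
By \eqref{eq:basic} we have $p\le\tau$, so Lemma~\ref{lem:detach} applies with
$p$ of the unused vertices and supplies the extensions.
The new number of ends at $v$ is $e(v)+p-2d(v)$, which is at most $\tau-p$ by
\eqref{eq:room}.
\end{proof}

\section{Exact criterion for \texorpdfstring{$m=5$}{m=5}}\label{sec:five}

Theorem~\ref{thm:five} is known when $r,s,t$ are even~\cite{Cavenagh02} and when
two of them are equal~\cite{CB,MM}.
Throughout this section, we therefore assume that $m=5$ and that $r<s<t$ are odd.
Appendix~\ref{app:small} shows that $s\ge13$, and hence $t\ge15$.

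Take $U=Z=A$. Partition $B$ into $B_1,B_2$ and $C$ into $C_1,C_2$, of sizes
\[
 b_1=\frac{s+1}2,\qquad b_2=\frac{s-1}2,\qquad
 c_1=\frac{t-1}2,\qquad c_2=\frac{t+1}2.
\]
Then $X=B_1\cup C_1$ and $Y=B_2\cup C_2$ form a bisection.
A ready path is either a $3$-path with ends in different halves or an edge
inside a half.

The graph $G-A$ is the union of four complete bipartite graphs.
Let $H_1$ join $B_1$ to $C_2$, let $H_2$ join $B_2$ to $C_1$, and let $I_i$ join
$B_i$ to $C_i$ for $i=1,2$.
Put $k_1=b_1c_2$, $k_2=b_2c_1$, and $M=b_2c_2$. Then
\begin{equation}\label{eq:M}
 48\le M\le b_1c_1\le7M/6.
\end{equation}

\subsection{Choosing the path counts}

We use two types of $3$-path with middle edge in $H_i$.
Let $u_i$ count those lying entirely in $H_i$, and let $w_i$ count those whose
outer edges lie in $I_1\cup I_2$.
Both types have ends in different halves. With $x_i=u_i+w_i$, we require
\begin{equation}\label{eq:counts}
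 \begin{cases}
  3u_i+w_i=k_i,\quad 2x_i\ge b_i(t-r),\quad 2\le w_i\le2M/3
     &\text{for }i=1,2,\\[2pt]
  x_1+x_2=(st-N)/2,\quad w_1+w_2\le M.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:counts}
The system \eqref{eq:counts} has a solution in nonnegative integers.
\end{lemma}

\begin{proof}
Since $4$ divides $(r+s)(r+t)=r^2+5N$, we have $N\equiv3\pmod4$.
Put $x=(st-N)/2$ and $y=(rs-N)/2$.
These are integers, $y\ge0$, and $x=s(t-r)/2+y$.

Exactly one of $b_1,b_2$ is even.
For that index $i$, let $y_i$ be an even integer in $[0,y]$ within distance one
of $yb_i/s$. Define the other $y_i$ by $y_1+y_2=y$, and put
$x_i=b_i(t-r)/2+y_i$. Then
\[
 x_1+x_2=x,\qquad 2x_i\ge b_i(t-r),\qquad |x_i-xb_i/s|\le1.
\]
When $b_i$ is even, so are $x_i$ and $k_i$.
Also $k_1+k_2=(st+1)/2$, so $k_1+k_2-x=(N+1)/2$ is even.
Hence $x_i\equiv k_i\pmod2$ for both indices, and
\[
 u_i=\frac{k_i-x_i}2,\qquad w_i=\frac{3x_i-k_i}2
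\]
are integers with $3u_i+w_i=k_i$ and $u_i+w_i=x_i$.

From $N\le rs\le rt\le st$ and $5N=rs+rt+st$, we get $st/3\le N\le3st/5$.
Thus $st/5\le x\le st/3$ and
\[
 tb_i/5-1\le x_i\le tb_i/3+1.
\]
The upper bound gives $2u_i\ge b_i(t-3)/6-1>0$. Together with \eqref{eq:M}, it
also gives
\[
 2w_1\le b_1c_1+3\le4M/3,\qquad 2w_2\le M+3\le4M/3.
\]
The lower bound gives
\[
 2w_1\ge b_1(t-5)/10-3\ge4,\qquad 2w_2\ge b_2(t+5)/10-3\ge4.
\]
Finally,
\[
 4(M-w_1-w_2)=3N-st-(t-s)=(rs-N)+(rt-N)-(t-s)\ge(r-1)(t-s)\ge0.
 \qedhere
\]
\end{proof}

\subsection{Realizing the counts}

\begin{lemma}\label{lem:realize}
Every nonnegative integer solution of \eqref{eq:counts} is realized by a path
system in which all paths are ready.
\end{lemma}

\begin{proof}
We proceed in three steps.
\begin{enumerate}
\item We first decompose $H_i$.
The graphs $K_{2,3}$ and $K_{3,3}$ decompose into $3$-paths.
Consequently, for $\gamma\ge2$, so does $K_{3,\gamma}$, while $K_{2,\gamma}$ has
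edge-disjoint $3$-paths covering all but at most two edges.
Splitting $B_i$ into triples and at most two pairs gives at least
$\lceil(k_i-4)/3\rceil$ edge-disjoint $3$-paths in $H_i$.
Since $u_i=(k_i-w_i)/3$ is an integer and $w_i\ge2$, we may keep $u_i$ of them.

Mark the remaining $w_i$ edges, and apply Lemma~\ref{lem:balance} to each part of
$H_i$.
The numbers $\mu(v)$ of marked edges at $v$ now differ by at most two within
each of $B_1,B_2,C_1,C_2$.

\item We next assign to every vertex $v$ a set of $\mu(v)$ incident edges of
$I_1\cup I_2$, with no edge assigned twice.
Fix $i$, and write $b=b_i\ge6$ and $c=c_i\ge6$.
The totals $\mu(B_i)$ and $\mu(C_i)$ are $w_1$ and $w_2$ in some order.
By \eqref{eq:M} and \eqref{eq:counts}, there is an $\alpha\in[1/3,2/3]$ with
$\mu(B_i)\le\alpha bc$ and $\mu(C_i)\le(1-\alpha)bc$.

Let $P\subseteq B_i$ and $Q\subseteq C_i$ have sizes $\sigma b$ and $\rho c$.
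The averages of $\mu$ on $P$ and on $B_i\setminus P$ differ by at most two, and
the same holds for $Q$ in $C_i$. Hence
\[
 \mu(P)\le\alpha bc\sigma+2b\sigma(1-\sigma),\qquad
 \mu(Q)\le(1-\alpha)bc\rho+2c\rho(1-\rho).
\]
The number of edges of $I_i$ meeting $P\cup Q$ is $bc(\sigma+\rho-\sigma\rho)$.
It exceeds $\alpha bc\sigma+(1-\alpha)bc\rho$ by
\[
 \begin{aligned}
 bc\bigl((1-\alpha)\sigma(1-\rho)+\alpha\rho(1-\sigma)\bigr)
 &\ge\frac{bc}3\bigl(\sigma(1-\sigma)+\rho(1-\rho)+(\sigma-\rho)^2\bigr)\\
 &\ge2b\sigma(1-\sigma)+2c\rho(1-\rho).
 \end{aligned}
\]
Hall's theorem therefore gives the assignment.

Extend each marked edge at both ends by assigned edges, and regard every
unassigned edge of $I_1\cup I_2$ as a $1$-path.
This decomposes $G-A$ into $st-2(x_1+x_2)=N$ paths, each of which is a $3$-path
with ends in different halves or an edge inside a half.

\item It remains to arrange that $e(v)\le r$.
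A $3$-path with middle edge in $H_i$ has one inner vertex in each part of $H_i$.
Thus
\[
 e(B_i)=tb_i-2x_i,\qquad e(C_2)=sc_2-2x_1,\qquad e(C_1)=sc_1-2x_2.
\]
We have $2x_i\ge b_i(t-r)$, and
\[
 b_1(t-r)-c_2(s-r)=\frac{(r+1)(t-s)}2,\qquad
 b_2(t-r)-c_1(s-r)=\frac{(r-1)(t-s)}2.
\]
So $e$ has average at most $r$ on each of $B_1,B_2,C_1,C_2$.

Mark all paths, and apply Lemma~\ref{lem:balance} in $G-A$ to each of these four
sets. This preserves the types of the paths and the four averages.
Every $e(v)$ is odd, since all degrees in $G-A$ are odd.
If $e(v)\ge r+2$, then every value in the set containing $v$ would be at least
$r$, and their average would exceed $r$. Hence $e(v)\le r$ for all $v$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Necessity was shown in Section~1.
In the cases not covered by~\cite{Cavenagh02,CB,MM}, Lemmas~\ref{lem:counts}
and~\ref{lem:realize} give a path system to which Theorem~\ref{thm:criterion}
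applies.
\end{proof}

For example, $K_{7,17,19}$ has $N=115$, $(k_1,k_2)=(90,72)$, and $M=80$.
A solution of \eqref{eq:counts} is $(u_1,w_1,u_2,w_2)=(17,39,12,36)$.
It gives $104$ paths of need one and $11$ of need two.

\section{Decompositions when \texorpdfstring{$r$}{r} is large}\label{sec:large}

Fix an odd $m\ge7$.
It suffices to consider a sequence of admissible triples with $r\to\infty$ and to
decompose all but finitely many of the corresponding graphs.
Asymptotic notation refers to this sequence, and estimates at vertices are
uniform in the vertex.
Admissibility gives $t<(m-1)r$, so $N=\Theta(r^2)$.

Take $U=C$, so that $W=A\cup B$ and $h=(r+s)/2$. Put
\[
 \kappa=s/r,\qquad L=m-4,\qquad q=\left\lfloor\frac{rs-N}{m-5}\right\rfloor.
\]
Since $t\ge s$, we have $mN\ge(\kappa+2)rs$.
Using $m-2-\kappa\le m-3\le2(m-5)$, we obtain
\begin{equation}\label{eq:q}
 q\le\frac{(m-2-\kappa)N}{(\kappa+2)(m-5)}\le\frac{2N}{\kappa+2}\le\frac{2N}3.
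\end{equation}

For a set $S$ of paths, let $e_S(v)$ count those that end at $v$.
The set is \emph{sparse} if $e_S(v)=o(r)$ for all $v$.
We begin with $q$ ready paths and a large set of single edges.
The single edges are extended together, and a sparse set of exceptions is
treated afterwards.

\subsection{The initial paths}

\begin{lemma}\label{lem:initial}
There are a bisection $(X,Y)$, a set $W_0\subseteq W$ of size $O(\sqrt r)$, and
a path system with $Z=C$ and all needs at least two, with the following
properties.
Each half contains half of $A\setminus W_0$ and half of $B\setminus W_0$.
The paths form three disjoint sets:
\begin{enumerate}
\item $q$ ready paths of length $L$, called \emph{long}, at most $q/r+o(r)$ of
which end at any vertex;
\item a set $S$ of $ph$ single edges, none inside $W_0$, where $p=\Omega(r)$ is
an integer;
\item a sparse set.
\end{enumerate}
Moreover, $e_S(v)=|S|/r+o(r)$ on $A\setminus W_0$, $e_S(v)=|S|/s+o(r)$ on
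$B\setminus W_0$, and $e_S(v)\ge|S|/s-o(r)$ on $W_0$.
\end{lemma}

\begin{proof}
Let $n$ be the least multiple of $4L$ with $n\ge\sqrt r$.
Divide $A$ and $B$ into groups of size $n$, leaving fewer than $n$ vertices in
each part, and let $W_0$ consist of the leftover vertices.
Label each group by $\mathbb Z_n$.
Put even labels in $X$ and odd labels in $Y$, and divide $W_0$ equally between
$X$ and $Y$. This is possible because $r+s$ and $n$ are even.
A \emph{block} is the graph $K_{n,n}$ between a group of $A$ and a group of $B$.

Any $4L$ consecutive integers can be partitioned into four $L$-sets containing
$L-1$, $L-1$, $2$, and $0$ odd numbers.
Hence $\{0,\dots,n-1\}$ can be partitioned into $L$-sets with even sums.
Let $d_1<\dots<d_L$ be one of these sets.
In a block, start at a vertex of $A$ and change the label successively by
$d_1,-d_2,d_3,\dots,d_L$.
The labels in $A$ decrease and those in $B$ increase, in both cases by less than
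$n$ in total. So this walk is a path, and its ends lie in the same half.
The $n$ starting vertices give a \emph{family} of $n$ edge-disjoint paths.
Every vertex of the block is an end of one of them and meets $L$ of their edges.
The $n/L$ families decompose the block.

The integer $rs-N$ is even, so $\ell=1+rs-N-q(m-5)$ is odd and $1\le\ell<L$.
By \eqref{eq:q}, we have $qL=rs-(N-q)+O(1)\le rs-\Omega(r^2)$, whereas the blocks
cover all but $O(r^{3/2})$ edges of $G-C$.
We can therefore select $q+1$ paths by taking one family from every block, then a
second family from every block, and so on.
Shorten one selected path to length $\ell$, and regard every uncovered edge of
$G-C$ as a $1$-path.
There are now $rs-q(L-1)-(\ell-1)=N$ paths, and $e(v)\le s\le t$.
Thus we have a path system.

The blocks receive the same number of families up to one.
Hence a vertex of $A\setminus W_0$ is an end of $q/r+O(\sqrt r)$ long paths and of
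$(rs-qL)/r+O(\sqrt r)$ single edges.
On $B\setminus W_0$, the same holds with denominator $s$.
The vertices of $W_0$ lie on single edges only.
Set aside the shortened path, the $O(r)$ edges inside $W_0$, and fewer than $h$
further single edges, so that the number of remaining single edges is a multiple
of $h$. The last of these can be taken from $O(1)$ matchings.
The paths set aside form a sparse set, and the remaining single edges form $S$.
Since $|S|=N-q-O(r)=\Omega(r^2)$, all the assertions follow.
\end{proof}

The bisection $(X,Y)$ and the long paths now stay fixed until
Lemma~\ref{lem:finish}.

\subsection{Extending most paths}

Call a set $S$ of paths \emph{movable} if $|S|=ph$ for an integer $p=\Omega(r)$,
all its paths have the same need, and the other paths are the $q$ long paths and
a sparse set of paths of need at least two.
Call it \emph{$\varepsilon$-spread} if $e_S(v)\ge\varepsilon p$ for all $v$ and
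some choice of ends has $d(v)\le(1-\varepsilon)p$ for all $v$. Put
\[
 f(v)=\min\{p,\lfloor e_S(v)/2\rfloor\}.
\]

\begin{lemma}\label{lem:round}
Fix $0<\varepsilon<1$. Let $S$ be movable with need at least three, and suppose
$e_S(v)\ge\varepsilon p$ for all $v$. Choose ends so that
\begin{equation}\label{eq:suitable}
 f(v)\le d(v)\le p,\qquad
 d(v)\le\max\{e_S(v)/2+1,\,(1-\varepsilon)p\}\quad\text{for }v\in W.
\end{equation}
Then \eqref{eq:room} holds.
After an application of Lemma~\ref{lem:extend} with this choice, $S$ is
$(\varepsilon/3)$-spread.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, we have $\tau h\ge2N+|S|$, and $|S|\le N-q$.
Hence $\tau-2p\ge(N+q)/h$. Using \eqref{eq:q} and $h=(\kappa+1)r/2$, we get
\[
 \tau-2p-\frac qr\ge\frac{N-q(\kappa-1)/2}h\ge\frac{3N}{(\kappa+2)h}=\Omega(r).
\]
Since $e(v)-e_S(v)\le q/r+o(r)$, it follows that
$p-(\tau-e(v))/2\le(e_S(v)-1)/2$.
The left side is also at most $p$, so it is at most $f(v)$.
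This proves \eqref{eq:room}.

After the extension, $e_S(v)+p-2d(v)$ paths of $S$ end at $v$.
This number is at least $p-2$ when $d(v)\le e_S(v)/2+1$.
Otherwise it is at least $p-d(v)\ge\varepsilon p$.
Now choose the new end of every path.
Then $v$ is chosen $p-d(v)\le p-f(v)\le(1-\varepsilon/2)p+1$ times.
\end{proof}

\begin{lemma}\label{lem:bulk}
For some constant $\varepsilon>0$, there is a path system with a movable
$\varepsilon$-spread set of good paths of need two.
\end{lemma}

\begin{proof}
Start with Lemma~\ref{lem:initial}.
The set $S$ is movable with need $(m-1)/2\ge3$.
Since $h\ge s/2$, we have $e_S(v)\ge p/3$ for all $v$.
The first extension will make almost all paths of $S$ good, and later extensions
will keep them good.
\begin{enumerate}
\item We choose the ends for the first extension by weights.
Give each $v\in W_0$ total weight $\min\{p,e_S(v)/2\}$, divided equally among
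its edges in $S$.
The other ends of these edges receive the complementary weights, which are at
least $1/2$. A vertex $a\in A\setminus W_0$ has so far received $O(\sqrt r)$.
Give it equal weights on its remaining edges so that its total is
$\min\{p,e_S(a)/2\}$.
These weights are at most $1/2$ and equal $\lambda+o(1)$, where
$\lambda=\min\{1/2,r/h\}$.

All weights are now determined.
The total at $b\in B\setminus W_0$ is at least $e_S(b)/2$ and equals
$(1-\lambda)ph/s+o(r)$.
For either value of $\lambda$, we have $(1-\lambda)h/s\le1/2$.
Lemma~\ref{lem:choice}(i) therefore gives a choice satisfying
\eqref{eq:suitable} with $\varepsilon=1/3$. Place $p-d(v)$ slots at $v$.

Up to $o(r)$, both $d$ and $e_S$ are constant on $A\setminus W_0$ and on
$B\setminus W_0$.
Hence each of $X,Y$ contains $|S|/2+o(r^2)$ chosen ends, and the same estimate
holds for the unchosen ends and for the slots.

\item The \emph{target} of a path in $S$ is the half in which its new end must
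lie for the extended path to be good.
Since all paths in $S$ have the same need, the target is either always the half
containing the unchosen end or always the other half.
So each of $X,Y$ is the target of $|S|/2+o(r^2)$ paths.

Let $(X',Y')$ be a uniformly random bisection.
Divide $S$ into four classes according to the target and to whether the chosen
end lies in $X'$ or $Y'$.
Divide the slots into four classes according to their halves in the two
bisections.
The size of each class is a sum over $X'$ or $Y'$ of fixed numbers in $[0,t]$,
so its variance is $O(r^3)$.
By Chebyshev's inequality, we can fix $(X',Y')$ so that all eight classes have
size $|S|/4+o(r^2)$.

Let $K$ be the largest multiple of $h$ such that every class has at least
$K+2mt$ members. Keep $K$ members of each class and discard the rest.
The discarded proportion is $o(1)$.
Discarding proportionally at each vertex, we ensure that every vertex is the
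unchosen end of $o(r)$ discarded paths and carries $o(r)$ discarded slots.

Pair the kept paths having chosen end in $X'$ and target $X$ with the kept slots
in $Y'\cap X$, and pair the other three kept classes in the same way.
The half $Y'$ carries $ph-d(Y')=d(X')$ slots.
So the discarded paths with chosen end in $X'$ can be paired, as one class, with
the discarded slots in $Y'$, and likewise with $X'$ and $Y'$ interchanged.
Apply Lemmas~\ref{lem:extend} and~\ref{lem:round} with these six pairs of
classes.

The discarded paths now form a sparse set and have need at least two.
The $4K$ kept paths are good. Replace $S$ by them, which changes $p$ by $o(r)$.
The new set $S$ is movable and $(1/10)$-spread.

\item Suppose $S$ is a movable $\varepsilon$-spread set of good paths of need at
least three.
By Lemma~\ref{lem:choice}(i), some choice has $d\ge f$.
By spread, some choice has $d\le g$, where
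$g(v)=\max\{f(v),\lfloor(1-\varepsilon)p\rfloor\}$.
Lemma~\ref{lem:choice}(ii) gives a choice with $f\le d\le g$, and this choice
satisfies \eqref{eq:suitable}.

Apply Lemma~\ref{lem:extend} with the bisection $(X,Y)$ and two classes of paths,
according to the half containing the chosen end.
Each class has size $\Omega(r^2)$, since $f(v)=\Omega(r)$, and is as large as the
set of slots in the opposite half.
One end of every path changes halves and its need drops by one, so it remains
good. By Lemma~\ref{lem:round}, $S$ is now $(\varepsilon/3)$-spread.
After $(m-7)/2$ such extensions, the need is two.\qedhere
\end{enumerate}
\end{proof}

\subsection{The remaining paths}

We now use the vertices of $Z$ one at a time.
Each of them advances several unready paths, and its other edges are absorbed by
ready paths.

\begin{lemma}\label{lem:finish}
Suppose a path system has all needs at least two, its unready paths form a
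sparse set, and every vertex of $W$ is an end of at least $\varepsilon r$ ready
paths, where $\varepsilon>0$ is fixed.
Then there is a path system satisfying the hypotheses of
Theorem~\ref{thm:criterion}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:choice}(i), we can assign each ready path to one of its ends so
that every vertex \emph{owns} at least $\varepsilon r/3$ paths.
Say that $v$ \emph{blocks} $u$ if $v$ lies on more than half of the paths owned by
$u$. This relation is fixed at the start.
Each vertex is blocked by at most $2m$ vertices.
Each vertex lies on at most $2t$ paths, so it blocks $O(1)$ vertices.

We shall perform $o(r)$ steps.
A step uses one unused vertex, changes each $e(v)$ by one, and extends at most
one path of each owner.
Throughout, we therefore have $e(v)\ge\varepsilon r-o(r)$ and, by
\eqref{eq:basic}, $\tau h=2N+o(r^2)$.
Let $T$ be the current set of vertices with $e(v)=\tau$. Counting ends gives
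\[
 |T|\tau+(2h-|T|)\varepsilon r\le\tau h+o(r^2).
\]
Thus $|T|\le h+o(r)$, and then $(h-|T|)\tau\ge\varepsilon hr-o(r^2)$.
Since $h\ge r$ and $\tau<(m-1)r$, we obtain $|T|\le h-cr$ with $c=\varepsilon/m$.

\begin{enumerate}
\item We first describe a step.
A \emph{batch} is a set of at most $cr/10$ unready paths with distinct chosen
ends and with a half prescribed for each new end.
We require that the chosen ends and the new ends together be divided equally
between $X$ and $Y$.

Select the new ends greedily.
Each must lie in the prescribed half, outside $T$, and off its own path, and all
chosen and new ends must be distinct.
This is possible because each half has at least $cr$ vertices outside $T$.
Direct an arc from each chosen end to the corresponding new end.

The same number $h'\ge h-cr/10$ of vertices remains in each half, and at most
$h'-cr/2$ remaining vertices belong to $T$.
Greedily direct disjoint arcs from these vertices of $T$ to remaining vertices
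outside $T$, each in the opposite half and not blocking the tail.
At least $cr/2$ vertices are left in each half.
Since the blocking relation has bounded degree, Hall's theorem matches them by
arcs from $X$ to $Y$ in which the head does not block the tail.

The arcs form a perfect matching of $W$, and no head lies in $T$.
Take an unused vertex $z$. For each arc from $u$ to $v$, append $uzv$ to a path
ending at $u$.
For an arc of the batch, use the corresponding path.
For any other arc, use a path owned by $u$ that avoids $v$ and has not yet been
extended. One exists because only $o(r)$ paths owned by $u$ have been extended.
This path now has need one and ends in different halves, so it is still ready.

Every edge at $z$ is used once.
A tail loses one end, while a head has $e(v)\le\tau-2$ by \eqref{eq:basic} and
gains one. Hence we have a path system with $\tau-1$ unused vertices.

\item Let $D=o(r)$ be a positive bound on the number of unready paths ending at a
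vertex. There are at most $Dh$ unready paths.
Choose an end of each path of need at least three, and prescribe the opposite
half for its new end.
These paths can be divided greedily into $O(D)$ batches.
Perform one step for each batch.
A step creates at most one new end at any vertex, so afterwards $O(D)$ unready
paths end at each vertex.
After fewer than $m$ repetitions, all needs are at most two.

\item Every unready path is now bad and has need two, so it has one end in each
half. The number of these paths is even; divide them into pairs.
For one path of each pair, choose its end in $X$ and prescribe $X$.
For the other, choose its end in $Y$ and prescribe $Y$.
The pairs can again be divided greedily into $O(D)$ batches.
After the corresponding steps, these paths have need one and ends in different
halves.
\end{enumerate}

We have used $O(D)=o(r)$ steps, and all paths are ready.
Each vertex still owns $\Omega(r)$ paths that were never extended.
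Thus each half contains the ends of $\Omega(r^2)$ paths of need two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Necessity was shown in Section~1.
In the path system of Lemma~\ref{lem:bulk}, the long paths and the paths of the
movable set are ready.
The other paths form a sparse set and have need at least two.
By spread, every vertex of $W$ is an end of $\Omega(r)$ ready paths.
Lemma~\ref{lem:finish} and Theorem~\ref{thm:criterion} give the decomposition.
\end{proof}

\appendix
\section{Small orders for \texorpdfstring{$m=5$}{m=5}}\label{app:small}

Suppose that $r<s<t$ are odd and admissible for $m=5$, with $s\le11$.
The inequalities $s<t\le4rs/(r+s)$ give $s<3r$, which leaves eight pairs $(r,s)$.
The table lists the odd values of $t$ allowed by these inequalities and the
residue of $t$ required by $5\mid(r+s)t+rs$.
\[
\begin{array}{c|l|c}
 (r,s)&\text{values of }t&\text{required residue modulo }5\\ \hline
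 (3,5)&7&0\\
 (3,7)&\text{none}&\text{impossible}\\
 (5,7)&9,\ 11&0\\
 (5,9)&11&0\\
 (5,11)&13&0\\
 (7,9)&11,\ 13,\ 15&2\\
 (7,11)&13,\ 15,\ 17&1\\
 (9,11)&13,\ 15,\ 17,\ 19&\text{impossible}
\end{array}
\]
No listed value has the required residue. Hence $s\ge13$.

\end{document}
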